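\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\E{{\bf E}}
\def\Pr{\mathbb{P}}
\def\cT{{\mathcal T}}
\def\cA{{\mathcal A}}
\def\one{{\bf 1}}
\def\tmix{t_{\rm mix}}
\def\up{\uparrow}
\def\dn{\downarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Consensus Time and Accuracy of\\ Discrete Incremental Voting on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In discrete incremental voting, each vertex of a connected $n$-vertex graph holds an opinion in $\{0,1,\ldots,K\}$. At each step a random vertex moves its opinion one unit towards that of a random neighbour.

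We determine the worst-case expected number of steps to consensus, $\cT(K)$, on every graph and for every $K$, to within a factor $O(\log n)$. The answer is $\cT(1)+n\tau_K$. Here $\cT(1)$ is the time taken by two-value pull voting, and $\tau_K$ is a relaxation time in which the flow along each edge is capped. The logarithmic factor is needed on the path. For a graph of conductance $\Phi$, we show that the cost of large $K$ is $\Theta(nK/\Phi)$, closing the gap of a factor $\Phi^{-1}\log(Kn)$ between the known bounds. We obtain the exact order of $\cT(K)$, for all $K$, on the path, the hypercube and tori of dimension at least two.

We also prove that on every graph the winning opinion is dominated, in the convex order, by a sum of $K$ independent Bernoulli variables. Thus the process always returns the initial average with error of order at most $\sqrt K$. On the ordered path the two distributions are equal.
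\end{abstract}

\section{Introduction}

\paragraph{Background on pull voting and incremental voting.}
In pull voting, vertices repeatedly copy the opinion of a random neighbour. Both basic questions about this process have answers valid on every connected graph. An opinion wins with probability equal to the stationary weight of its initial supporters~\cite{HP}, and the time to consensus is governed by coalescing random walks~\cite{AF,Cox,Oli}.

Cooper, Radzik and Shiraga~\cite{CRS} introduced \emph{discrete incremental voting} as a model of compromise and as a one-sided method of averaging. Let $G=(V,E)$ be connected, with $n\ge2$ vertices and $m$ edges, and let $X=(X_v:v\in V)$ be a vector of integer opinions. When $v$ observes a neighbour $w$, it makes the update
\begin{equation}\label{rule}
X_v\;\to\;X_v+\sgn(X_w-X_v).
\end{equation}
We study the two asynchronous versions defined in~\cite{CRS}.

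{\sc Vertex process}: a uniformly random vertex observes a uniformly random neighbour. We put $\pi_v=d(v)/2m$, where $d(v)$ is the degree of $v$.

{\sc Edge process}: a uniformly random endpoint of a uniformly random edge observes the other endpoint. We put $\pi_v=1/n$.

In either version the average $\sum_v\pi_vX_v$ is a martingale. Let $\cT(K)$ be the expected number of steps to consensus, maximised over initial opinions in $\{0,\ldots,K\}$. For $K=1$ the process is two-value pull voting. Write $e(S,S^c)$ for the number of edges leaving $S$, and put
\[
\Phi=\min_{0<\pi(S)\le1/2}\frac{e(S,S^c)}{2m\,\pi(S)},\qquad \gamma=\frac1{n\pi_{\min}} .
\]
In the vertex process, $\Phi$ is the usual conductance and $\gamma$ is the ratio of average to minimum degree.

\paragraph{Previous work.}
The paper~\cite{CRS} proves that $\cT(K)\le K\cT(1)$. It shows that on $K_n$ and on sufficiently dense random graphs the winner is the rounded initial average, under restrictions on $K$, and that this fails on a path with three opinions. The rounding result was extended in~\cite{CRS2} to graphs with $\pi_{\min}=\Theta(1/n)$ whose absolute second eigenvalue $\lambda$ satisfies $\lambda K=o(1)$, where $K=o(n/\log n)$.

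The closest work is by Berenbrink, Cooper, G\"otte, Hintze and Radzik~\cite{BCGHR}. For the vertex process on any graph they prove
\begin{equation}\label{old}
\cT(K)=O\big(n(K\log(Kn)+\gamma n)/\Phi^2\big).
\end{equation}
They give a lower bound $\Omega(\cT(1)+nK/\Phi)$ for a family of regular graphs, and point out the gap in the power of $\Phi$. They also prove the rounding result for expanders with $\lambda=o(1/\log^4n)$ and $K=o(n/\log^2n)$. Away from expanders, the known upper and lower bounds on $\cT(K)$ can differ by a power of $n$, and these papers give no concentration bound for the winner on a general graph.

\paragraph{Main results.}
An edge whose endpoints differ by $a$ moves opinions at a rate proportional to $\min\{|a|,1\}$, rather than to $|a|$. This suggests replacing the square in the Dirichlet form by $\rho(a)=\min\{a^2,|a|\}$, a variant of Huber's loss function~\cite{Hub}. We define
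\begin{equation}\label{tau}
H(f)=\frac1{2m}\sum_{\{v,w\}\in E}\rho(f_v-f_w),\qquad
\tau_K=\sup_{\substack{f:V\to[0,K]\\ f\text{ non-constant}}}\frac{\Var_\pi(f)}{H(f)} ,
\end{equation}
and call $\tau_K$ the \emph{capped relaxation time}. Consider the continuous-time random walk that jumps from $v$ to each neighbour at rate $1/(2m\pi_v)$. Its ordinary relaxation time is $\tau_1$, and we write $\tmix$ for its total variation mixing time, with threshold $1/4$.

Throughout, $c$ and $C$ are positive absolute constants whose values may change from line to line. Statements hold for both processes, all connected graphs and all $K\ge1$, unless we say otherwise.

\begin{theorem}\label{ThTime}{\sc Consensus time on an arbitrary graph.}
\begin{enumerate}[(i)]
\item $\;c\,\big(\cT(1)+n\tau_K\big)\;\le\;\cT(K)\;\le\;C\,\big(\cT(1)+n\tau_K\big)\log n$.
\item For every integer $k\ge1$,
\[
\cT(K)\le 3\cT(1)+Cn\,(\tau_k+\tmix)\Big(\frac Kk+\log(nk)\Big).
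\]
\end{enumerate}
\end{theorem}

Both sides of (i) are attained, the left on expanders and the right on the path with $K=n$. The parameter $\tau_K$ cannot be replaced by $K/\Phi+\tmix$. Section~\ref{Ex} gives graphs on which this would underestimate the consensus time by a power of $n$. Conductance does, however, give the correct dependence on large $K$.

\begin{theorem}\label{ThCond}{\sc Consensus time and conductance.}
\begin{enumerate}[(i)]
\item $\;\displaystyle c\Big(\cT(1)+\frac{nK}\Phi\Big)\le\cT(K)\le C\,\frac n\Phi\big(K+\gamma n\log(2K)\big)$.
\item In the vertex process,
$\;\displaystyle\cT(K)\le C\Big(\cT(1)+\frac{nK}{\Phi}+n\big(\tmix+\Phi^{-2}\big)\log n\Big)$.
\end{enumerate}
\end{theorem}

By (i), $\cT(K)=\Theta(nK/\Phi)$ on every graph once $K\ge\gamma n\log n$. In the vertex process we have $\cT(1)=O(\gamma n^2/\Phi)$, see~\cite{CR}, and $\tmix=O(\Phi^{-2}\log n)$. So (ii) gives
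\[
\cT(K)=O\big(n(K+\gamma n)/\Phi+n\Phi^{-2}\log^2n\big),
\]
which implies \eqref{old}.

\begin{corollary}\label{CorEx}{\sc Exact orders.}
On every regular graph with $\Phi\ge n^{-1/2}\log n$ we have $\cT(K)=\Theta(\cT(1)+nK/\Phi)$. The following estimates hold uniformly in $K\ge1$.
\begin{center}
\begin{tabular}{l|l}
Graph & $\cT(K)$\\ \hline
Regular expander ($\Phi$ bounded below) & $\Theta(n^2+Kn)$\\
Hypercube & $\Theta(n^2+Kn\log n)$\\
Torus of fixed dimension $d\ge3$ & $\Theta(n^2+Kn^{1+1/d})$\\
Two-dimensional torus & $\Theta(n^2\log n+Kn^{3/2})$\\
Path & $\Theta(n^3\log(2K)+Kn^2)$
\end{tabular}
\end{center}
\end{corollary}

Our last theorem concerns the outcome. As in~\cite{CRS}, an \emph{ordered path} is a path on which the initial opinions are non-decreasing.

\begin{theorem}\label{ThWin}{\sc The winning opinion on an arbitrary graph.}
Let the initial opinions lie in $\{0,\ldots,K\}$, with average $\bar x=\sum_v\pi_vX_v(0)$, and let $X_\infty$ be the winner. Let $\xi_1,\ldots,\xi_K$ be independent Bernoulli variables, where $\xi_j$ has mean $\pi(\{v:X_v(0)\ge j\})$.
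\begin{enumerate}[(i)]
\item For every convex function $\phi$, we have $\E\,\phi(X_\infty)\le\E\,\phi(\xi_1+\cdots+\xi_K)$. In particular,
\[
\E(X_\infty-\bar x)^2\le K/4\qquad\text{and}\qquad \Pr(|X_\infty-\bar x|\ge s)\le2e^{-2s^2/K}\quad(s>0).
\]
\item On an ordered path, $X_\infty$ has the same distribution as $\xi_1+\cdots+\xi_K$.
\end{enumerate}
\end{theorem}

Part (ii) with $K=2$ is Theorem~3 of~\cite{CRS}, where the path serves as a counterexample to rounding. Part (i) shows that no graph is worse.

\paragraph{An example for comparison.}
Take the two-dimensional torus with $K=\sqrt n$. The earlier bounds give $O(n^{5/2}\log n)$ steps. The true order is $n^2\log n$, the same as for pull voting. If half of the vertices start at $0$ and half at $K$, then pull voting misses the average by $K/2$, whereas the root mean square error of incremental voting is at most $\sqrt K/2$.

\paragraph{Notation.}
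For $f,g:V\to\mathbb R$, write $\pi(f)=\sum_v\pi_vf_v$, $\langle f,g\rangle=\pi(fg)$ and $\|f\|^2=\langle f,f\rangle$. The symbols $\Var$ and $\Cov$ always refer to $\pi$. We abbreviate $\pi(\{v:X_v\ge j\})$ to $\pi(X\ge j)$, and write $x_+=\max\{x,0\}$ and $x\wedge y=\min\{x,y\}$. Fix an orientation of the edges, and let $\nabla f(e)=f_w-f_v$ for $e=(v,w)$. For a function $\xi$ on edges, put $Q[\xi]=\frac1{2m}\sum_e\xi(e)$. Thus $H(f)=Q[\rho(\nabla f)]$. The \emph{range} of $X$ is $\max X-\min X$. Logarithms are natural.

\section{Basic properties of incremental voting}\label{Basic}

We let the steps occur at the points of a Poisson process of rate $n$. The expected number of steps is then $n$ times the expected elapsed time. A vertex $v$ observes a given neighbour $w$ at a rate $q(v,w)$ satisfying
\begin{equation}\label{rev}
\pi_v\,q(v,w)=1/2m .
\end{equation}
The generator of the process is
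\[
\cA U(X)=\sum_v\sum_{w\sim v}q(v,w)\big(U(X^{vw})-U(X)\big),
\]
where $X^{vw}$ is the result of the update \eqref{rule}. The dynamics commute with $X\mapsto-X$ and with integer translations. The maximum opinion never increases and the minimum never decreases, so only finitely many states are reachable.

Let $Lf(v)=\sum_{w\sim v}q(v,w)(f_v-f_w)$, and let $P_t=e^{-tL}$ be the transition matrix of the random walk. By \eqref{rev},
\begin{equation}\label{linear}
\langle Lf,g\rangle=Q[\nabla f\,\nabla g],\qquad \cA\langle X,g\rangle=-Q[\sgn(\nabla X)\nabla g].
\end{equation}
We shall also use the following consequence of the Cauchy--Schwarz inequality:
\begin{equation}\label{half}
\pi(f\ne0)\le\tfrac12\quad\Longrightarrow\quad\Var(f)\ge\tfrac12\|f\|^2 .
\end{equation}

Say that an edge \emph{skips} the integer $j$ if the opinion at one endpoint is less than $j$ and the other is greater than $j$. Let $\delta_j=\delta_j(X)$ be the number of such edges, divided by $2m$. As in the potential argument of~\cite{BCGHR}, these edges are the source of drift.

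\begin{lemma}\label{LemSkip}{\sc Drift of one-vertex potentials.}
For every $\phi:\mathbb Z\to\mathbb R$,
\[
\cA\,\pi(\phi(X))=-\sum_j\big(\phi(j+1)-2\phi(j)+\phi(j-1)\big)\,\delta_j .
\]
\end{lemma}

\begin{proof}
An edge with opinions $x<y$ contributes $\frac1{2m}\big(\phi(x+1)-\phi(x)+\phi(y-1)-\phi(y)\big)$. The bracket is minus the sum of the second differences of $\phi$ over $x<j<y$.
\end{proof}

Part (i) of the next lemma is from~\cite{CRS}, and part (ii) is standard.

\begin{lemma}\label{LemPull}{\sc Comparison with pull voting.}
\begin{enumerate}[(i)]
\item A positive range decreases within at most $\cT(1)$ expected steps.
\item $\tau_1\log2\le\tmix\le4\cT(1)/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Run two-value pull voting with the same observations, giving value $1$ to the vertices that initially hold the minimum opinion. After an update, a vertex holds an extreme opinion only if the observed neighbour holds it. By induction, holders of the initial minimum always have value $1$, and holders of the initial maximum always have value $0$. When pull voting ends, one of these two opinions has disappeared.

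(ii) Starting from $X(0)=\one_S$ we have $\E X_v(t)=P_t(v,S)$. So $|P_t(v,S)-P_t(w,S)|$ is at most the probability that there is no consensus at time $t$, which is at most $\cT(1)/nt$. This gives the upper bound. An eigenfunction $f$ of $L$ with eigenvalue $1/\tau_1$ satisfies $\|P_{\tmix}f\|_\infty\le\frac12\|f\|_\infty$, which gives the lower bound.
\end{proof}

The proof of the following Cheeger-type estimates is in Appendix~\ref{AppTau}.

\begin{lemma}\label{LemTau}{\sc The capped relaxation time.} Let $1\le k\le k'$.
\begin{enumerate}[(i)]
\item $\tau_k\le\tau_{k'}\le(k'/k)\,\tau_k$.
\item $k/(2\Phi)\le\tau_k\le2\max\{k,n\}/\Phi$.
\item In the vertex process, $\tau_k\le4k/\Phi+2/\Phi^2$.
\end{enumerate}
\end{lemma}

\section{Contraction of the range: proof of Theorem~\ref{ThTime}(ii)}\label{Upper}

The quantity
\[
Z(X)=\sum_{\ell\in\mathbb Z}\pi(X\ge\ell+2)\,\pi(X\le\ell-2)
\]
vanishes exactly when the range is at most $3$. All our upper bounds come from the following estimate.

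\begin{proposition}\label{PropZ}{\sc Exponential contraction.}
Let $k\ge1$ be an integer and let $T=\tau_k+\tmix$. For any initial opinions in $\{0,\ldots,K\}$ and any $t\ge0$,
\[
\E Z(X(t))\le Ck^7\exp\big(3K/k-ct/T\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{ThTime}(ii)]
If the range is at least $4$, then $Z\ge\pi_{\min}^2\ge n^{-4}$. By Markov's inequality, this holds at time $t$ with probability at most $\min\{1,Cn^4k^7e^{3K/k-ct/T}\}$. Integrating over $t$, the expected time to reach range at most $3$ is $O(T(K/k+\log(nk)))$. Now apply Lemma~\ref{LemPull}(i) at most three times.
\end{proof}

\paragraph{Outline of the analysis.}
By Lemma~\ref{LemSkip}, the usual convex potentials have no drift when neighbouring opinions differ by at most one. On a graph of large diameter, such a configuration can be far from consensus. We therefore add a correction term built from a smoothed copy of the configuration.

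The correction has a useful first-order drift, but the randomness of the updates adds a second-order term of the wrong sign. The main idea is to cancel this term by using the configuration rounded up, and rounded down, to even integers. An update that changes an opinion by $1$ changes exactly one of its two roundings by $2$, and so produces four times the second-order term there.

This gives a potential for the opinions above one threshold. We sum over thresholds with exponential weights, a device familiar from load balancing~\cite{PTW}. Finally we multiply the potentials for high and for low opinions, in the way that~\cite{CRS} multiplies the sizes of the two extreme opinions. The product removes any need to track the median.

For the rest of this section, $k$ and $T$ are as in Proposition~\ref{PropZ}, and
\[
\chi=\chi(X)=\one\{\pi(X>0)\le1/2\}.
\]

\subsection{Smoothing a configuration}

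Let $\psi$ be the even convex function with $\psi(0)=\psi'(0)=0$ and $\psi''(a)=\min\{1,(16/a)^2\}$. Put $\sigma=\psi'$. Then $\sigma$ is odd and increasing, $\sigma(a)=a$ for $|a|\le16$, and $|\sigma|\le32$. Also $a\sigma(a)\ge\rho(a)$, and $\log\psi''$ is Lipschitz with constant $1/8$.

For $Y\in\mathbb R^V$ define
\[
F(Y)=\max_{h\in\mathbb R^V}\Big\{\langle Y,h\rangle-\tfrac12\|h\|^2-T\,Q[\psi(\nabla h)]\Big\}.
\]
Clearly $0\le F(Y)\le\frac12\|Y\|^2$. The unique maximiser $h=h(Y)$ is a proximal point in the sense of Moreau~\cite{Mor}. It is characterised by
\begin{equation}\label{EL}
\langle Y-h,g\rangle=T\,Q[\sigma(\nabla h)\nabla g]\qquad\text{for all }g\in\mathbb R^V .
\end{equation}
Let $L_Y$ be obtained from $L$ by multiplying both rates across each edge $e$ by $\psi''(\nabla h(e))$. Put $R_Y=(I+TL_Y)^{-1}$. As the normalised resolvent of a reversible Markov chain, $R_Y$ is a stochastic matrix, and it is self-adjoint and positive definite for $\langle\cdot,\cdot\rangle$.

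\begin{lemma}\label{LemSmooth}{\sc Properties of the smoothing.}
\begin{enumerate}[(i)]
\item $F$ is twice continuously differentiable, with gradient $h(Y)$ and Hessian $R_Y$ with respect to $\langle\cdot,\cdot\rangle$.
\item $\|h(Y)-h(Y')\|_\infty\le\|Y-Y'\|_\infty$ and $\pi(h(Y))=\pi(Y)$. If $Y\ge0$, then $h(Y)\ge0$.
\item If $\|Y-Y'\|_\infty\le1$, then $3\langle g,R_Yg\rangle\le4\langle g,R_{Y'}g\rangle$ for all $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implicit function theorem applied to \eqref{EL} shows that $h$ is continuously differentiable, with derivative $R_Y$. Differentiating the maximum then gives (i).

It follows that $h(Y)-h(Y')=\int_0^1R_{Y'+s(Y-Y')}(Y-Y')\,ds$. Each matrix in this integral is stochastic and preserves $\pi$. Since $h(0)=0$, we obtain (ii).

In (iii), the values of $\nabla h(Y)$ and $\nabla h(Y')$ differ by at most $2$ on every edge. The corresponding values of $\psi''$ differ by a factor of at most $e^{1/4}<4/3$. So $I+TL_{Y'}\le\frac43(I+TL_Y)$ as quadratic forms, and inversion reverses this order.
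\end{proof}

With $h=h(Y)$, define $\Gamma(Y)=Q[\sigma(\nabla h)\nabla Y]$. Taking $g=Y$ and $g=h$ in \eqref{EL} gives
\begin{equation}\label{Gamma}
T\,\Gamma(Y)=\langle Y,Y-h\rangle=\|Y-h\|^2+T\,Q[\sigma(\nabla h)\nabla h]\;\ge\;0 .
\end{equation}
Suppose that $Y\ge0$. Then $h\wedge k$ takes values in $[0,k]$, and since $T\ge\tau_k$,
\[
T\,Q[\sigma(\nabla h)\nabla h]\ge T\,H(h\wedge k)\ge\Var(h\wedge k).
\]
Also $\|Y-h\|\ge\|Y\wedge k-h\wedge k\|$. Hence
\begin{equation}\label{coercive}
T\,\Gamma(Y)\ge\Var(Y\wedge k-h\wedge k)+\Var(h\wedge k)\ge\tfrac12\Var(Y\wedge k).
\end{equation}

\subsection{The opinions above one threshold}

For a vector $Y$ of non-negative integers, let $Y^\up=2\lceil Y/2\rceil$ and $Y^\dn=2\lfloor Y/2\rfloor$. Both are non-decreasing functions of $Y$, both are within $1$ of $Y$, and $Y^\up+Y^\dn=2Y$. Define
\[
\Lambda(Y)=3F(Y)-F(Y^\up)-F(Y^\dn),\qquad W(Y)=\Lambda(Y)+200\,\pi(Y^2+Y).
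\]
Since $-2\|Y\|^2\le\Lambda(Y)\le\frac32\|Y\|^2$, we have
\begin{equation}\label{Wsize}
\|Y\|^2\le W(Y)\le402\,\|Y\|^2 .
\end{equation}

\begin{lemma}\label{LemW}{\sc Drift above a threshold.}
Let $Y=X_+$, and regard $W(Y)$ as a function of $X$. Then
\[
T\,\cA W(Y)\le-\tfrac18\,\chi\,\|Y\wedge k\|^2+8\,\pi(Y).
\]
\end{lemma}

\begin{proof}
Write $h,h^\up,h^\dn$ for $h(Y),h(Y^\up),h(Y^\dn)$, and let the symbol $*$ range over $\{\up,\dn\}$. By Lemma~\ref{LemSmooth}(ii), $|h^*-h|\le1$ at each vertex, so $|\nabla h^*-\nabla h|\le2$ on each edge. On each edge we also have $|\nabla Y^\up|+|\nabla Y^\dn|=2|\nabla Y|$.

\medskip\noindent{\it Step 1. The second-order term is not positive.}
Suppose an update changes $Y_v$ by $\epsilon=\pm1$. Exactly one rounding $Y^*$ changes, and it changes by $2\epsilon$ at $v$. For $0\le s\le1$, put
\[
Y_s=Y+s\epsilon\one_v,\qquad Y^*_s=Y^*+2s\epsilon\one_v .
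\]
We have $\|Y_s-Y_s^*\|_\infty\le1$ at $s=0$ and at $s=1$, and hence for all $s\in[0,1]$. By Taylor's formula, the change in $\Lambda$ is
\[
\epsilon\pi_v(3h_v-2h_v^*)+\int_0^1(1-s)\Big(3\langle\one_v,R_{Y_s}\one_v\rangle-4\langle\one_v,R_{Y^*_s}\one_v\rangle\Big)\,ds .
\]
The integral is at most $0$ by Lemma~\ref{LemSmooth}(iii).

Write $\Delta$ for the change caused by an update at $v$. We have shown that
\[
\Delta\Lambda\le\pi_v\Big(3h_v\,\Delta Y_v-\sum_*h_v^*\,\Delta Y^*_v\Big),
\]
and this also holds if $\Delta Y_v=0$. Let $B(e)$ be the sum of this bracket over the two updates that use the edge $e$. By \eqref{rev}, $\cA\Lambda\le Q[B]$.

\medskip\noindent{\it Step 2. An estimate for each edge.}
Define a function on edges by
\[
S=3\sigma(\nabla h)\nabla Y-\sum_*\sigma(\nabla h^*)\nabla Y^* ,
\]
so that $Q[S]=3\Gamma(Y)-\Gamma(Y^\up)-\Gamma(Y^\dn)$. Let $N(e)$ be the number of integers $j\ge0$ skipped by $e$ in the configuration $X$. We claim that on every edge
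\begin{equation}\label{edge}
B+S\le\tfrac12\,\sigma(\nabla h)\nabla h+400N .
\end{equation}
Let the endpoints be $v,w$, with $X_v\le X_w$. If $X_w\le0$, then $B=S=0$ and there is nothing to prove.

Suppose that $X_w-X_v\le1$. Each of the two updates simply copies the other endpoint, so $B=-3\nabla h\nabla Y+\sum_*\nabla h^*\nabla Y^*$. Since $|a-\sigma(a)|\le(|a|-16)_+$ and $|\nabla Y|\le1$,
\[
B+S\le5\,(|\nabla h|-14)_+\le\tfrac5{14}\,\sigma(\nabla h)\nabla h .
\]
The last inequality uses $|\sigma(a)|\ge14$ for $|a|\ge14$.

It remains to consider $X_w-X_v\ge2$ with $X_w\ge1$. Here $N\ge1$ and $|\nabla Y|\le N+1\le2N$. Thus $|S|\le32\cdot5\,|\nabla Y|\le320N$. The update at $w$ contributes $-(3h_w-2h_w^*)\le-h_w+2$ to $B$. The update at $v$ contributes either $3h_v-2h^*_v$, for one of the two roundings, or $0$. As $h_v\ge0$, both possibilities are at most $h_v+2$. Therefore
\[
B\le|\nabla h|+4\le\tfrac12\,\sigma(\nabla h)\nabla h+6 ,
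\]
which completes the proof of \eqref{edge}.

\medskip\noindent{\it Step 3. Summing over the edges.}
We have $Q[N]=\sum_{j\ge0}\delta_j$. By Lemma~\ref{LemSkip}, the term $200\,\pi(Y^2+Y)$ in $W$ has drift $-400\,Q[N]$. By \eqref{Gamma}, $Q[\sigma(\nabla h)\nabla h]\le\Gamma(Y)$. So \eqref{edge} gives
\[
\cA W\le-\tfrac12\Gamma(Y)+\sum_*\big(\Gamma(Y^*)-\Gamma(Y)\big).
\]
By \eqref{Gamma} and Lemma~\ref{LemSmooth}(ii),
\begin{align*}
T\big(\Gamma(Y^*)-\Gamma(Y)\big)&=\langle Y^*-Y,\;Y^*-h^*\rangle+\langle Y,\;(Y^*-Y)-(h^*-h)\rangle\\
&\le2\pi(Y^*)+2\pi(Y).
\end{align*}
The two bounds add up to $8\pi(Y)$. Finally, \eqref{coercive} and \eqref{half} give $T\,\Gamma(Y)\ge\frac14\chi\|Y\wedge k\|^2$.
\end{proof}

\subsection{Opinions close to the threshold}

The error term $8\pi(Y)$ in Lemma~\ref{LemW} matters only when the positive values of $Y$ are small. We absorb it with a second potential. Let
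\[
\alpha=\one_{\{X\ge2\}},\qquad\beta=\one_{\{X\le0\}},\qquad R=(I+TL)^{-1}=\int_0^\infty e^{-s}P_{sT}\,ds,
\]
and define
\[
U_0(X)=2\pi\big((X-1)_+\big)-\langle\alpha,R\beta\rangle .
\]
Since $0\le R\beta\le1$, the value of $U_0$ lies between $\pi((X-1)_+)$ and $2\pi((X-1)_+)$.

\begin{lemma}\label{LemU0}
$T\,\cA U_0\le-\frac1{2e}\,\chi\,\pi(X\ge2)$.
\end{lemma}

\begin{proof}
An update changes at most one of $\alpha$ and $\beta$. Hence
\[
\cA\langle\alpha,R\beta\rangle=\langle\cA\alpha,R\beta\rangle+\langle R\alpha,\cA\beta\rangle ,
\]
where $\cA$ acts on each coordinate. When $v$ observes $w$, the new value of $\alpha_v$ is at least $\alpha_w$, unless $X_v\le0$ and $X_w\ge2$. In the exceptional case the edge skips $1$. Thus $\cA\alpha\ge-L\alpha-\kappa$ for some $\kappa\ge0$ with $\pi(\kappa)=\delta_1$. By symmetry the same statement holds for $\beta$.

Now use $0\le R\alpha,R\beta\le1$, together with $TLR=I-R$ and $\langle\alpha,\beta\rangle=0$. This gives
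\[
\cA\langle\alpha,R\beta\rangle\ge-2\langle\alpha,LR\beta\rangle-2\delta_1=\frac2T\langle\alpha,R\beta\rangle-2\delta_1 .
\]
By Lemma~\ref{LemSkip}, $\cA\,\pi((X-1)_+)=-\delta_1$. Therefore $T\,\cA U_0\le-2\langle\alpha,R\beta\rangle\le0$.

If $\chi=1$, then $\pi(\beta)\ge1/2$. As $T\ge\tmix$, we have $P_{sT}\beta\ge1/4$ at every vertex for all $s\ge1$. So $R\beta\ge1/(4e)$.
\end{proof}

\subsection{Completing the proof of Proposition~\ref{PropZ}}

Let $b\ge1$ be an integer constant, to be chosen below. Until it is chosen, the constants $c$ and $C$ do not depend on $b$. Assume for now that $k\ge b^3$, and define
\[
U(X)=b^6\,U_0(X)+\sum_{j\ge1}e^{j/k}\,W\big((X-j)_+\big).
\]
For an integer $x\ge2$, put $r=\min\{x-1,k\}$ and
\[
g_p(x)=e^{x/k}r^p\quad(p=2,3),\qquad u(x)=g_3(x)+b^6(x-1).
\]
Set these functions equal to $0$ for $x\le1$. Substituting $i=x-j$, we find that
\[
\sum_{j=1}^{x-1}e^{j/k}(x-j)^{p-1}\le Cg_p(x),\qquad
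\sum_{j=1}^{x-1}e^{j/k}\big((x-j)\wedge k\big)^2\ge\frac{g_3(x)}{3e} .
\]
By \eqref{Wsize} and the bounds on $U_0$, it follows that
\begin{equation}\label{Usize}
c\,\pi(u(X))\le U(X)\le C\,\pi(u(X)).
\end{equation}
Apply Lemma~\ref{LemW} to each translate $X-j$, noting that $\chi(X-j)\ge\chi(X)$. Adding Lemma~\ref{LemU0}, we obtain
\begin{equation}\label{Udrift}
T\,\cA U\le-c\,\chi\,\Big(\pi(g_3(X))+b^6\,\pi(X\ge2)\Big)+C\,\pi(g_2(X)).
\end{equation}

We next check that, for $x\ge2$,
\begin{equation}\label{scalar}
u(x)\le2b^2\big(g_3(x)+b^6\big),\qquad g_2(x)\le e\,b^{-3}u(x).
\end{equation}
The first inequality is clear if $x-1\le b^2$. Otherwise $r\ge b^2$, and $e^{x/k}r\ge x-1$ gives $g_3(x)\ge b^4(x-1)$, which suffices. For the second inequality, if $r\ge b^3$, then $g_2(x)\le b^{-3}g_3(x)$. Otherwise $r=x-1<b^3\le k$, and so $g_2(x)\le e\,b^3(x-1)$.

By \eqref{Usize}, \eqref{Udrift} and \eqref{scalar}, there are absolute constants $c_1,C_1>0$ such that
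\begin{equation}\label{Ufinal}
T\,\cA U\le\big(C_1b^{-3}-c_1b^{-2}\chi\big)\,U .
\end{equation}
Fix $b\ge4C_1/c_1$, and consider the product $\Pi(X)=U(X)\,U(-X)$. The first factor depends only on $X_+$, and the second only on $(-X)_+$. An update changes one opinion by at most one, so it changes at most one factor. Thus $\cA$ obeys the product rule on $\Pi$. The sets $\{X>0\}$ and $\{X<0\}$ are disjoint, so $\chi(X)+\chi(-X)\ge1$. Hence \eqref{Ufinal} gives
\[
T\,\cA\Pi\le\big(2C_1b^{-3}-c_1b^{-2}\big)\Pi\le-\tfrac12c_1b^{-2}\,\Pi .
\]
By translation invariance and Gronwall's inequality, for every integer $\ell$,
\[
\E\,\Pi(X(t)-\ell)\le e^{-ct/T}\,\Pi(X(0)-\ell).
\]
For $0\le\ell\le K$, \eqref{Usize} gives $\Pi(X(0)-\ell)\le Ck^6e^{2K/k}$. Since $U(X)\ge\pi(X\ge2)$, the term of $Z(X)$ with index $\ell$ is at most $\Pi(X-\ell)$. Only the indices $2\le\ell\le K-2$ can contribute, and there are fewer than $K\le ke^{K/k}$ of them. Summing proves the proposition for $k\ge b^3$.

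If $k<b^3$, apply the result with $b^3$ in place of $k$. By Lemma~\ref{LemTau}(i), this changes only the constants. \qed

\section{The lower bound: proof of the left side of Theorem~\ref{ThTime}(i)}\label{Lower}

Clearly $\cT(K)\ge\cT(1)$, so it is enough to prove that $\cT(K)\ge cn\tau_K$.

\paragraph{Choosing the initial opinions.}
Take a non-constant $f:V\to[0,K]$ with $\Var(f)\ge\frac12\tau_KH(f)$, and let $\mu$ be a median of $f$ under $\pi$. Let $g$ be whichever of $(f-\mu)_+$ and $(\mu-f)_+$ has the larger norm, and put $D=\Var(g)$. Then $H(g)\le H(f)$, and by \eqref{half},
\[
D\ge\tfrac12\|g\|^2\ge\tfrac14\Var(f)\ge\tfrac18\,\tau_KH(g).
\]
If $\|g\wedge1\|^2\ge D/16$, then \eqref{half} gives $D\le32\Var(g\wedge1)\le32\tau_1H(g)$. In that case $\tau_K\le256\tau_1$, and the result follows from Lemma~\ref{LemPull}(ii).

Otherwise, start the process from $X(0)=\lfloor g\rfloor$. Since $0\le g-\lfloor g\rfloor\le g\wedge1$, we have $\|g-X(0)\|^2\le D/16$. Therefore
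\begin{equation}\label{start}
\Cov(X(0),g)\ge\tfrac34D,\qquad\Var(X(0))\le2D .
\end{equation}

\paragraph{The mean flow is square integrable.}
Let $\bar x=\pi(X(0))$, and put
\[
y_t=\E X(t),\qquad J_t=\E\,\sgn(\nabla X(t)),\qquad \delta(t)=\E\sum_j\delta_j(X(t)).
\]
Lemma~\ref{LemSkip} gives $\frac d{dt}\E\|X(t)-\bar x\|^2=-2\delta(t)$. Hence
\begin{equation}\label{diss}
\int_0^\infty\delta(t)\,dt\le D,\qquad\E\Var(X(t))\le\E\|X(t)-\bar x\|^2\le2D .
\end{equation}
On each edge, $|\nabla X-\sgn\nabla X|$ is the number of integers skipped. So $Q[\,|\nabla y_t-J_t|\,]\le\delta(t)$. Using \eqref{linear} and $|J_t|\le1$,
\[
\frac d{dt}\|y_t-\bar x\|^2=-2Q[J_t\nabla y_t]\le-2Q[J_t^2]+2\delta(t).
\]
Integrating, and using \eqref{start} and \eqref{diss}, we obtain $\int_0^\infty Q[J_t^2]\,dt\le2D$.

\paragraph{The initial profile persists.}
For $|z|\le1$ and any real $a$, we have $|za|\le z^2/8+8\rho(a)$. Thus \eqref{linear} and \eqref{start} give
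\[
\E\Cov(X(t),g)=\Cov(X(0),g)-\int_0^tQ[J_s\nabla g]\,ds\ge\tfrac34D-\tfrac14D-8tH(g).
\]
At time $t=D/(32H(g))\ge\tau_K/256$, the right side equals $D/4$. Let $p$ be the probability that there is no consensus at this time. The covariance vanishes at consensus, so the Cauchy--Schwarz inequality and \eqref{diss} give
\[
(D/4)^2\le D\cdot\E\Var(X(t))\cdot p\le2D^2p .
\]
Hence $p\ge1/32$, and $\cT(K)\ge ntp\ge cn\tau_K$. \qed

\section{Conductance bounds: proof of Theorems~\ref{ThCond} and~\ref{ThTime}(i)}\label{Cond}

Let $a_j=\pi(X\ge j)$ for $1\le j\le K$, so that $a_1\ge\cdots\ge a_K$. An update changes at most one of these numbers. Consider an edge $\{v,w\}$ with $X_v<X_w$, and put $i=X_v+1$ and $j=X_w$. Its two updates act as follows:
\begin{equation}\label{moves}
a_i\to a_i+\pi_v\ \text{ at rate }q(v,w),\qquad a_j\to a_j-\pi_w\ \text{ at rate }q(w,v).
\end{equation}
Here $i\le j$ and $1>a_i\ge a_j>0$.

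Let $\eta(a)=-a\log a-(1-a)\log(1-a)$, and put $\mathcal S(X)=\sum_{j=1}^K\eta(a_j)$. For $K=1$, the next lemma recovers the bound $\cT(1)=O(\gamma n^2/\Phi)$ of Cooper and Rivera~\cite{CR}.

\begin{lemma}\label{LemEnt}{\sc Completion time from a given configuration.}
The expected time to consensus from $X$ is at most $2\gamma n\,\mathcal S(X)/\Phi$.
\end{lemma}

\begin{proof}
Expand the change in $\mathcal S$ under each move in \eqref{moves} to first order. The first-order terms of an edge contribute $\frac1{2m}(\eta'(a_i)-\eta'(a_j))$ to $\cA\mathcal S$. Since $\eta$ is concave, this contribution and all the remainders are at most $0$.

Suppose that $X$ is not constant. Of the two sets of vertices holding an extreme opinion, one has measure at most $1/2$. By reflection we may assume that it is the set $A$ holding the maximum. Put $a=\pi(A)$. As $\eta''\le-1/a$ on $(0,a]$, a downward move of $w\in A$ has remainder at most $-\pi_w^2/2a$. Summing over the edges that leave $A$,
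\[
\cA\mathcal S\le-\frac{\pi_{\min}}{2a}\cdot\frac{e(A,A^c)}{2m}\le-\frac{\Phi}{2\gamma n}.
\]
Since $\mathcal S\ge0$, the lemma follows by optional stopping.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThCond}]
(i) The lower bound follows from Section~\ref{Lower} and Lemma~\ref{LemTau}(ii).

For the upper bound, take $k=\min\{K,\lceil\gamma n\rceil\}$. Lemmas~\ref{LemPull}(ii) and~\ref{LemEnt} give $\tmix\le C\gamma n/\Phi$. Lemma~\ref{LemTau}(ii) gives the same bound for $\tau_k$, because $\gamma\ge1$. By Proposition~\ref{PropZ}, we have $\E Z(X(t_1))\le K^{-2}$ at some deterministic time
\[
t_1\le C\,\frac{\gamma n}{\Phi}\Big(\frac Kk+\log(2K)\Big)\le\frac C\Phi\big(K+\gamma n\log(2K)\big).
\]
Let $\mu$ be an integer median of $X=X(t_1)$, and write $Z=Z(X)$. If $j\ge\mu+4$, the term $\ell=j-2$ of $Z$ shows that $a_j\le2Z$. If $j\le\mu-3$, the term $\ell=j+1$ shows that $1-a_j\le2Z$. Only six indices $j$ remain. Since $\eta\le1$ and $\eta(a)\le2\sqrt{\min\{a,1-a\}}$,
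\[
\E\,\mathcal S(X(t_1))\le6+2K\,\E\sqrt{2Z}\le9 .
\]
By Lemma~\ref{LemEnt}, the expected remaining time is at most $18\gamma n/\Phi$.

(ii) Take $k=\lceil\Phi^{-1}+\Phi\tmix\rceil$. By Lemma~\ref{LemTau}(iii) and $\Phi\le1$,
\[
\tau_k+\tmix\le7k/\Phi\le C(\Phi^{-2}+\tmix).
\]
Also $k=O(n^2)$, because $\Phi^{-1}\le m$ and $\Phi\tmix\le C\gamma n\le Cn^2$. Substitute into Theorem~\ref{ThTime}(ii).
\end{proof}

\begin{proof}[Proof of the right side of Theorem~\ref{ThTime}(i)]
If $K\le n^2$, take $k=K$ in Theorem~\ref{ThTime}(ii), and use $n\tmix\le4\cT(1)$. If $K>n^2$, then $\gamma n\log(2K)\le n^2\log(2K)\le CK\log n$. Theorem~\ref{ThCond}(i) and Lemma~\ref{LemTau}(ii) now give
\[
\cT(K)\le C\,(nK/\Phi)\log n\le Cn\tau_K\log n .\qedhere
\]
\end{proof}

\section{The winning opinion: proof of Theorem~\ref{ThWin}}\label{Win}

For $a=(a_1,\ldots,a_K)\in[0,1]^K$, let $M(a)=\E\,\phi(\xi_1+\cdots+\xi_K)$, where the $\xi_j$ are independent Bernoulli variables with means $a_j$. The function $M$ is symmetric, and affine in each coordinate. For $i\ne j$, put $\xi'=\sum_{l\ne i,j}\xi_l$. Conditioning on $\xi'$ gives
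\begin{equation}\label{schur}
\partial_iM-\partial_jM=(a_j-a_i)\,\E\big[\phi(\xi'+2)-2\phi(\xi'+1)+\phi(\xi')\big].
\end{equation}
This identity underlies the classical comparison theorems for sums of independent trials~\cite{Hoe56,Gle}.

Now evaluate $M$ at $a_j=\pi(X(t)\ge j)$. Each move in \eqref{moves} changes a single coordinate, so the first-order expansion of $M$ is exact. By \eqref{rev}, the edge in \eqref{moves} contributes
\[
\tfrac1{2m}\,(\partial_iM-\partial_jM)
\]
to $\cA M$. If $i=j$, this is zero. If $i<j$ and $\phi$ is convex, it is at most $0$, by \eqref{schur} and $a_i\ge a_j$. So $M$ is a bounded supermartingale.

At consensus on the value $x$, we have $a_j=\one\{j\le x\}$ and hence $M=\phi(x)$. Optional stopping gives the first statement of (i). The sum $\xi_1+\cdots+\xi_K$ has mean $\bar x$ and variance at most $K/4$, so taking $\phi(x)=(x-\bar x)^2$ gives the variance bound. Taking $\phi(x)=e^{\theta(x-\bar x)}$ and using Hoeffding's lemma~\cite{Hoe63} gives
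\[
\E\,e^{\theta(X_\infty-\bar x)}\le e^{K\theta^2/8}\qquad\text{for all real }\theta.
\]
The tail bound follows from Markov's inequality with $\theta=\pm4s/K$.

On an ordered path, the updates keep the opinions non-decreasing. For the edge in \eqref{moves}, the sets $\{X\ge i\}$ and $\{X\ge j\}$ both consist of the vertices from $w$ onwards. Thus $a_i=a_j$, and \eqref{schur} vanishes. So $M$ is a martingale for every function $\phi$, convex or not, which proves (ii). \qed

\section{Examples: proof of Corollary~\ref{CorEx}}\label{Ex}

\paragraph{Regular graphs.}
Here the two processes coincide. With opinions in $\{0,1\}$, the number of ones is a martingale with increments at most $1$ in absolute value. Starting it at $\lfloor n/2\rfloor$ shows that $\cT(1)\ge\lfloor n/2\rfloor\lceil n/2\rceil$.

The standard inequality $\tmix\le\tau_1\log(4/\pi_{\min})$, see~\cite{LP}, and Lemma~\ref{LemTau}(iii) give $\tmix=O(\Phi^{-2}\log n)$. So if $\Phi\ge n^{-1/2}\log n$, the last term in Theorem~\ref{ThCond}(ii) is $O(n^2)=O(\cT(1))$. This proves the first assertion of the corollary.

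Oliveira~\cite{Oli} proved that the expected consensus time of continuous-time pull voting is at most a universal constant times the maximum hitting time of the walk. This hitting time is $O(n)$ on regular expanders, the hypercube and tori of dimension $d\ge3$; see~\cite{AF,LP}. Their conductances have orders $1$, $1/\log n$ and $n^{-1/d}$, respectively. This gives the first three rows of the table.

On the two-dimensional torus, $\Phi=\Theta(n^{-1/2})$ and $\tmix=\Theta(n)$. Moreover $\cT(1)=\Theta(n^2\log n)$, by~\cite{Cox,Oli}. The last term in Theorem~\ref{ThCond}(ii) is again $O(\cT(1))$, which gives the fourth row.

\paragraph{The path.}
Here $\Phi=\Theta(1/n)$ and $\gamma\le2$. In view of Theorem~\ref{ThCond}(i), it remains only to prove that $\cT(K)\ge cn^3\log(2K)$.

Describe an ordered configuration by $K$ particles at the positions $x_j=|\{v:X_v<j\}|$ in $\{0,\ldots,n\}$. Consensus means that every particle is at $0$ or $n$. A single particle jumps between $v-1$ and $v$, in either direction, at rate $1/(2m\pi_v)\le1$, and is absorbed at $0$ and $n$. If several particles share a position, they leave one at a time, at the same total rates as a single particle.

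Let $\zeta\ge0$ be the principal eigenfunction of the single-particle walk, with $\zeta(0)=\zeta(n)=0$ and $\max\zeta=1$. Let $-\theta$ be its eigenvalue. The rates are symmetric and at most $1$, so comparing Rayleigh quotients with the unit-rate walk gives $\theta\le10/n^2$.

Start all particles at a point where $\zeta=1$. Fix $t$, and for $0\le s\le t$ put
\[
M_s=\prod_{j=1}^K\Big(1-e^{-\theta(t-s)}\zeta(x_j(s))\Big).
\]
Let $p_j\ge0$ be $\theta e^{-\theta(t-s)}\zeta(x_j(s))$ times the product of the other $K-1$ factors. The explicit dependence on $s$ contributes $-\sum_jp_j$ to the drift of $M_s$. The jumps contribute $+p_j$ for just one particle $j$ at each occupied position. So $M_s$ is a non-negative supermartingale.

At consensus $M_t=1$. The probability of consensus by time $t$ is therefore at most $M_0=(1-e^{-\theta t})^K$. Integrating, the expected time is at least $\theta^{-1}\sum_{j=1}^K1/j$, which gives the last row. \qed

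\medskip
For $K=n$, Lemma~\ref{LemTau}(ii) gives $n\tau_K=\Theta(n^3)$ on the path, and $\cT(1)=\Theta(n^3)$. Since $\cT(n)=\Theta(n^3\log n)$, the factor $\log n$ in Theorem~\ref{ThTime}(i) is necessary.

\paragraph{Conductance and mixing time do not suffice.}
For large $p$, join two cliques of size $p^3$ by one edge and by $p$ paths of length $p^2$, with all these connections vertex-disjoint. Then $n=\Theta(p^3)$ and $m=\Theta(p^6)$. Consider the vertex process with $K=p$.

Let $f$ equal $0$ on one clique and $p$ on the other, and be linear along the paths. Then $\Var(f)=\Theta(p^2)$ and $H(f)=p/m$. By Theorem~\ref{ThTime}, $\cT(p)=\Omega(np^7)$.

A set that splits a clique has at least $p^3-1$ boundary edges. A set that separates the cliques has at least $p$, and a set that avoids both has total degree $O(p^3)$. Hence $\Phi=\Omega(p^{-5})$, and $K/\Phi=O(p^6)$.

A walk reaches a clique in expected time $O(p^4)$, and any two clique vertices are at distance at most $3$. By the commute time identity, a fixed clique vertex is hit from anywhere in expected time $O(p^6)$. This bounds $\tau_1$, so $\tmix=O(p^6\log p)$.

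At time $\tmix$, two independent walks are in the same clique with probability bounded below. While they are there, each jump lands on the other walk with probability at least $p^{-3}$, and leaves the clique with probability at most $p^{-3}$. Thus the worst-case expected meeting time is $O(p^6\log p)$. The expected consensus time of pull voting is at most $O(\log n)$ times this quantity~\cite[Chapter~14]{AF}. Altogether,
\[
\cT(1)+n\,(K/\Phi+\tmix)=O(np^6\log^2p),
\]
which is smaller than $\cT(p)$ by a factor $\Omega(n^{1/3}/\log^2n)$.

\section{Concluding comments}

It was suggested in~\cite{CRS} that, on suitable expanders, one can average more accurately by scaling up the initial values. Theorem~\ref{ThWin} shows that this works on every connected graph. Given inputs in $[0,1]$, multiply them by $K$ and round. With $K=O(\varepsilon^{-2}\log(2/\delta))$, the winner divided by $K$ is within $\varepsilon$ of the $\pi$-average of the inputs with probability at least $1-\delta$. This value of $K$ does not depend on the graph or its size, and the ordered path shows that the dependence on $\varepsilon$ cannot be improved in general. Theorems~\ref{ThTime} and~\ref{ThCond} give the cost in time.

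Two questions remain. Theorem~\ref{ThTime}(i) leaves a factor $\log n$, as does the classical comparison of mixing time with relaxation time. We do not know a graph parameter that gives $\cT(K)$ up to a constant factor in all cases. Also, our proofs use the fact that one vertex moves at a time, and they do not cover the synchronous process.

\appendix
\section{Proof of Lemma~\ref{LemTau}}\label{AppTau}

The ratio $\rho(a)/a$ is non-decreasing for $a>0$. So $\rho$ is superadditive on $[0,\infty)$, and $\rho(\theta a)\le\theta\rho(a)$ for $0\le\theta\le1$.

\medskip\noindent(i) Monotonicity is immediate from the definition. For $f:V\to[0,k']$ and $\theta=k/k'$,
\[
\Var(f)=\theta^{-2}\Var(\theta f)\le\theta^{-2}\tau_kH(\theta f)\le\theta^{-1}\tau_kH(f).
\]

\noindent(ii) For the lower bound, take $f=k\one_S$, where $S$ attains the minimum in the definition of $\Phi$. Then $\Var(f)\ge k^2\pi(S)/2$ and $H(f)=k\Phi\,\pi(S)$.

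For the upper bounds in (ii) and (iii), let $\mu$ be a median of $f$, and put $g^+=(f-\mu)_+$ and $g^-=(\mu-f)_+$. We have $\Var(f)\le\|g^+\|^2+\|g^-\|^2$, and superadditivity gives $H(g^+)+H(g^-)\le H(f)$. It is therefore enough to bound $\|g\|^2/H(g)$ for non-zero $g:V\to[0,k]$ with $\pi(g>0)\le1/2$.

Let $0=y_0<y_1<\cdots<y_s$ be the values of $g$, where $s<n$. Put $\Delta_i=y_i-y_{i-1}$ and $S_i=\{g\ge y_i\}$. By superadditivity,
\[
H(g)\ge\sum_i\frac{e(S_i,S_i^c)}{2m}\,\rho(\Delta_i)\ge\Phi\sum_i\pi(S_i)\,\rho(\Delta_i).
\]
Split the sum $g_v=\sum_{i:\,v\in S_i}\Delta_i$ into the terms greater than $1$ and the rest. The first part is at most $k$, and the second has fewer than $n$ terms. Using the Cauchy--Schwarz inequality on the second part,
\[
g_v^2\le2\max\{k,n\}\sum_{i:\,v\in S_i}\rho(\Delta_i).
\]
Averaging over $v$ with weights $\pi_v$ proves (ii).

\medskip\noindent(iii) Applying the definition of $\Phi$ to the level sets of $g^2$ gives
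\[
\Phi\|g\|^2\le\frac1{2m}\sum_{\{v,w\}\in E}|g_v-g_w|\,(g_v+g_w).
\]
The edges with $|g_v-g_w|>1$ contribute at most $2kH(g)$. In the vertex process, $\frac1{2m}\sum_{\{v,w\}\in E}(g_v+g_w)^2\le2\|g\|^2$. So by the Cauchy--Schwarz inequality, the other edges contribute at most
\[
\sqrt{2H(g)}\,\|g\|\le\frac\Phi2\,\|g\|^2+\frac{H(g)}\Phi .
\]
Rearranging gives $\|g\|^2\le(4k/\Phi+2/\Phi^2)\,H(g)$. \qed

\end{document}
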